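\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ib}{\bar{\imath}}

\title{Sampling Colorings Below $\frac{11}{6}\Delta$ Without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Delcourt, Moitra, Perarnau and Postle proved that the flip dynamics on the $k$-colorings of an $n$-vertex graph of maximum degree $\Delta$ mixes in $O(n\log n)$ steps whenever $k\ge(\frac{11}{6}-\epsilon_0)\Delta$, for an absolute constant $\epsilon_0>0$. Both of their proofs rest on a linear program solved by computer and on a case analysis of how local configurations turn into one another.

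We give a short proof that needs neither. It covers every $\Delta$ and every $k\ge1.831\Delta$, and it flips only Kempe components with at most four vertices. We use Vigoda's coupling and a metric of Carlson and Vigoda. The simplification comes from charging the growth of the Hamming distance to individual neighbors of the disagreeing vertex. The charges are read off a table of twelve numbers, and they leave so much slack that two crude estimates suffice to analyze the metric. The proof extends to list colorings.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$. How many colors are needed before a local Markov chain quickly produces a nearly uniform proper $k$-coloring of $G$? For the \emph{Glauber dynamics}, which recolors one vertex at a time, $k\ge\Delta+2$ is conjectured to be enough. Jerrum \cite{Jer95} proved $O(n\log n)$ mixing for $k>2\Delta$; see also Salas and Sokal \cite{SS97}. Vigoda \cite{Vig00} reached $k>\frac{11}{6}\Delta$ with the \emph{flip dynamics}, which can also exchange the two colors on a Kempe component of up to six vertices.

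Chen, Delcourt, Moitra, Perarnau and Postle \cite{CDMPP19}, combining \cite{CM18} and \cite{DPP18}, showed that a one-step coupling of the flip dynamics cannot contract the Hamming metric below $\frac{11}{6}\Delta$. They nevertheless proved $O(n\log n)$ mixing for $k\ge(\frac{11}{6}-\epsilon_0)\Delta$, with $\epsilon_0\approx10^{-5}$, in two ways: by a variable-length coupling and by a change of metric. Each proof obtains its flip parameters from a linear program, and then bounds the rates at which the extremal configurations of that program are created and destroyed. Carlson and Vigoda \cite{CV25} later found a simpler metric and reached $k\ge1.809\Delta$ for $\Delta\ge125$. They describe their analysis as comparable in technical difficulty to that of \cite{CDMPP19}.

\subsection{Our Results}

We give a short proof of the main theorem of \cite{CDMPP19}, in the following explicit form. As in that paper, the flip parameters are chosen as part of the proof.

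\begin{thm}\label{thm:main}
Let $\Delta\ge1$ and $k\ge1.831\Delta=(\frac{11}{6}-\frac{7}{3000})\Delta$. On every $n$-vertex graph of maximum degree at most $\Delta$, the flip dynamics with parameters
\begin{equation}\label{eq:p}
p_1=1,\qquad p_2=0.35,\qquad p_3=0.15,\qquad p_4=0.06,\qquad p_s=0\quad(s\ge5)
\end{equation}
satisfies $\tau_{mix}(\epsilon)\le\lceil1831\,n\ln(2n/\epsilon)\rceil$ for all $\epsilon\in(0,1)$. In particular, its mixing time is $O(n\log n)$ with an absolute implied constant.
\end{thm}

Here is the idea. Take two colorings that differ only at a vertex $v$, which has color $1$ in the first and color $2$ in the second. A \emph{blocker} of a neighbor $u$ of $v$ is a neighbor of $u$, other than $v$, with color $1$ or $2$. We bound the expected change in Hamming distance, scaled by $nk$, by $-k+\sum_{u\in N(v)}\cost(u)$. The cost of $u$ splits into a term for color $1$ and a term for color $2$. Each term can be bounded separately, so there is no need to enumerate configurations. The outcome is that $u$ costs at most
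\[
1.65\ \text{ with no blocker},\qquad 1.85\ \text{ with one blocker},\qquad 1.83\ \text{ with two or more}.
\]

Only the middle value exceeds $\frac{11}{6}$, and a lone blocker is easily recolored. We therefore shorten the distance between the colorings a little for each neighbor without blockers. This lowers the middle value and raises the first. The first has room to rise by $0.18$, while the second need only fall by $0.02$. With a margin of nine to one we can charge every new disagreement at full weight, and write off the whole discount whenever $v$ is recolored. No case analysis of the metric remains.

The only outside result we use is the path coupling theorem.

\subsection{Further Discussion}

The main ingredients are not ours. The coupling is Vigoda's \cite{Vig00}. Passing $\frac{11}{6}$ by perturbing the Hamming metric is due to Delcourt, Perarnau and Postle \cite{DPP18}, and breaking a bad configuration by recoloring one vertex in any of about $k-\Delta$ ways is used in both proofs of \cite{CDMPP19}. The discount for neighbors without blockers, and the observation that the worst configurations gain from it, are due to Carlson and Vigoda \cite{CV25}, whose paper is the closest to this one. They balance the loss of a discount against the discounts that new disagreements receive, and obtain a better constant than ours for $\Delta\ge125$. Our contribution is the choice \eqref{eq:p} and the accounting of Section~\ref{sec:hamming}. These make that balancing unnecessary and treat all degrees at once.

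For sufficiently large $\Delta$, Bochner-type inequalities have recently gone much further. Li and Oveis Gharan \cite{LO26} proved that the Glauber dynamics has spectral gap $\Omega(1/n)$ for $k$ above roughly $1.741\Delta$, and Yang \cite{Yan26} did so for $k\ge(1+1/e+\gamma)\Delta$ with any fixed $\gamma>0$. These results give mixing time $O(n^2\log k)$, or $O(n\log n)$ with a constant depending on $\Delta$ and $k$, so they do not contain Theorem~\ref{thm:main}.

\subsection*{Organization}

Section~\ref{sec:prelim} defines the chain and the coupling. Section~\ref{sec:hamming} bounds the expected change in Hamming distance, and Section~\ref{sec:metric} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:list}, which is not needed for that theorem, treats list colorings.

\section{Preliminaries}\label{sec:prelim}

A \emph{coloring} of $G=(V,E)$ is any element of $\Omega=[k]^V$, proper or not. We write $N(v)$ for the set of neighbors of $v$, $d_H$ for the Hamming distance on $\Omega$, and $\pi$ for the uniform distribution on proper colorings, which exist because $k>\Delta$. The mixing time $\tau_{mix}(\epsilon)$ is the least $t$ such that, from every initial coloring, the law of the chain after $t$ steps is within total variation distance $\epsilon$ of $\pi$.

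\subsection{The Flip Dynamics}

Given a coloring and two distinct colors $c,c'$, form the graph consisting of the vertices colored $c$ or $c'$ and the edges of $G$ that have one end of each color. Its connected components are the \emph{$\{c,c'\}$-components}, or \emph{Kempe components}, of the coloring. We regard the pair of colors as part of a component's identity. To \emph{flip} a component is to exchange its two colors on its vertices.

\begin{defn}
A step of the \emph{flip dynamics} from $\sigma\in\Omega$ picks $w\in V$ and $c\in[k]$ uniformly at random. If $c\ne\sigma(w)$, it flips the $\{\sigma(w),c\}$-component $S$ containing $w$ with probability $p_{|S|}/|S|$. In all other cases it stays at $\sigma$.
\end{defn}

The \emph{rate} of an event is $nk$ times its probability in one step. A component $S$ is selected by exactly $|S|$ pairs $(w,c)$, so it is flipped at rate $p_{|S|}$. The total rate of all flips is at most $n(k-1)$. A flip of a proper coloring gives a proper coloring and is undone by a flip of the same size, so $\pi$ is stationary.

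\subsection{Path Coupling}

Two colorings are \emph{neighboring} if they differ at exactly one vertex.

\begin{thm}[Bubley and Dyer \cite{BD97}; see {\cite[Theorem 14.6]{LP17}}]\label{thm:pc}
Give each neighboring pair a positive weight, and let $d$ be the resulting shortest-path metric on $\Omega$. Let $\alpha\in(0,1)$. If every neighboring pair has a one-step coupling $(\sigma,\tau)\mapsto(\sigma',\tau')$ with $\E[d(\sigma',\tau')]\le(1-\alpha)\,d(\sigma,\tau)$, then so does every pair in $\Omega^2$.
\end{thm}

\subsection{Vigoda's Greedy Coupling}\label{sec:coupling}

Fix neighboring colorings $\sigma_1,\sigma_2$ that differ at $v$, and name the colors so that $\sigma_i(v)=i$. For $i\in\{1,2\}$ write $\ib=3-i$. Let $\rho$ be the common restriction of $\sigma_1$ and $\sigma_2$ to $G-v$. Let $U_c$ be the set of neighbors of $v$ with color $c$, and let $\delta_c=|U_c|$.

For $c\ne i$ and $u\in U_c$, let $K_i(u)$ be the $\{i,c\}$-component of $\rho$ that contains $u$. When $v$ is put back with color $i$, these components merge into
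\[
S_i(c)=\{v\}\cup\bigcup_{u\in U_c}K_i(u),
\]
and no other component of $\rho$ changes. Hence
\begin{equation}\label{eq:components}
\text{the components of $\sigma_i$ are the $S_i(c)$ and the components of $\rho$ not of the form $K_i(u)$.}
\end{equation}

Suppose $c\ne i$ and $\delta_c>0$. Several vertices of $U_c$ may lie in the same component $K_i(u)$, so in each of these components we choose one vertex of $U_c$ as its \emph{$i$-owner}. We also pick one of these components of maximum size, and call its owner the \emph{$i$-leader} of $U_c$. For every $c$ and $u\in U_c$, set
\[
r_i(u)=\begin{cases}
p_{|K_i(u)|}-p_{|S_i(c)|}&\text{if $u$ is the $i$-leader,}\\
p_{|K_i(u)|}&\text{if $u$ is any other $i$-owner,}\\
0&\text{otherwise, and in particular if $c=i$.}
\end{cases}
\]
These numbers are nonnegative because $p_s$ is nonincreasing. The coupling $(\sigma_1,\sigma_2)\mapsto(\sigma_1',\sigma_2')$ makes at most one of the following moves.
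\begin{enumerate}
\item[(M1)] For each component $K$ of $\rho$ that is not of the form $K_1(u)$ or $K_2(u)$: flip $K$ in both colorings, at rate $p_{|K|}$.
\item[(M2)] For each $c$ with $\delta_c=0$: set the color of $v$ to $c$ in both colorings, at rate $1$.
\item[(M3)] For each $c$ with $\delta_c>0$ and each $i\ne c$: flip $S_i(c)$ in $\sigma_i$ and $K_i(u)$ in $\sigma_{\ib}$, where $u$ is the $i$-leader of $U_c$, at rate $p_{|S_i(c)|}$.
\item[(M4)] For each $u\in N(v)$: flip $K_1(u)$ in $\sigma_2$ at rate $r_1(u)$ and $K_2(u)$ in $\sigma_1$ at rate $r_2(u)$. The two flips are made together at rate $\min(r_1(u),r_2(u))$, and otherwise alone.
\end{enumerate}
Improper colorings require one proviso: if $K_i(u)$ is not a component of $\sigma_{\ib}$, its flip is \emph{omitted} from (M3) and (M4). By \eqref{eq:components}, this can happen only if the colors of $K_i(u)$ are $1$ and $2$. In that case $u$ has color $\ib$, so $r_{\ib}(u)=0$.

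By \eqref{eq:components}, every component $S$ of either coloring is flipped at total rate $p_{|S|}$. The moves that change $\sigma_1$ have total rate at most $n(k-1)$. Any other move flips $S_2(1)$ or some $K_1(u)$ in $\sigma_2$, so the other moves have total rate at most $1+|N(v)|\le n$. The probabilities therefore sum to at most $1$, and we have a coupling.

\section{Expected Change in the Hamming Metric}\label{sec:hamming}

Let $u\in U_c$. For $i\ne c$ put $s_i(u)=|K_i(u)|$ and
\[
h_i(u)=\begin{cases}\bigl(|S_i(c)|-s_i(u)-1\bigr)\,p_{|S_i(c)|}&\text{if $u$ is the $i$-leader,}\\0&\text{otherwise,}\end{cases}
\qquad
q_i(u)=h_i(u)+\bigl(s_i(u)-1\bigr)\,r_i(u).
\]
If $c=i$, put $q_i(u)=0$. We drop the argument $u$ when it is clear, and define
\[
\cost(u)=\frac1{\delta_c}+q_1+q_2+\max(r_1,r_2).
\]
The first term is the share of $u$ in the loss of the move (M2) for color $c$. The other terms pay for new disagreements.

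\begin{lem}\label{lem:hamming}
$\displaystyle nk\,\E[d_H(\sigma_1',\sigma_2')-1]\le-k+\sum_{u\in N(v)}\cost(u)$.
\end{lem}

\begin{proof}
We add up, over all moves, the rate times the change in $d_H$. The moves (M1) contribute $0$. The moves (M2) contribute
\[
-|\{c:\delta_c=0\}|=-k+\sum_{c}\sum_{u\in U_c}\frac1{\delta_c}.
\]
After a move (M3) the colorings can differ only on $S_i(c)\setminus K_i(u)$, so this move contributes at most $h_i(u)$. In the moves (M4) for $u$, a flip of $K_i(u)$ affects $s_i-1$ vertices besides $u$, and $u$ itself is affected at total rate $\max(r_1,r_2)$. These moves thus contribute at most $(s_1-1)r_1+(s_2-1)r_2+\max(r_1,r_2)$. The sum of all these terms is the claimed bound.

Omitting the flip of $K_i(u)$ does no harm. It removes the contribution $s_ir_i$ of (M4). If $u$ is the $i$-leader, it also raises the contribution of (M3), by at most $s_i\,p_{|S_i(c)|}$. But \eqref{eq:p} satisfies $p_{s+1}\le p_s/2$ for all $s\ge1$, so $p_{|S_i(c)|}\le p_{s_i}-p_{|S_i(c)|}=r_i$.
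\end{proof}

\begin{defn}
A \emph{blocker} of $u\in N(v)$ is a vertex of $N(u)\setminus\{v\}$ that has one of the two colors $\sigma_1(v),\sigma_2(v)$. We call $u$ \emph{unblocked} if it has no blocker.
\end{defn}

\begin{lem}\label{lem:cost}
The cost of $u\in N(v)$ is at most $1.65$ if $u$ is unblocked, at most $1.85$ if $u$ has exactly one blocker, and at most $1.83$ otherwise.
\end{lem}

\begin{proof}
Let $u\in U_c$ and put $t_i=1/\delta_c+q_i+r_i$, so that
\begin{equation}\label{eq:split}
\cost(u)=\max(t_1+q_2,\ t_2+q_1).
\end{equation}
We claim that the following upper bounds hold for each $i\ne c$.
\[
\begin{array}{c|c|ccc}
 & & s_i=1 & s_i=2 & s_i\ge3\\ \hline
\delta_c=1 & t_i & 1.65 & 1.40 & 1.27\\
 & q_i & 0 & 0.20 & 0.18\\ \hline
\delta_c\ge2 & t_i & 1.50 & 1.20 & 0.95\\
 & q_i & 0.15 & 0.35 & 0.30
\end{array}
\]
Write $s=s_i$ and $S=S_i(c)$.

Suppose $\delta_c=1$. Then $u$ is the $i$-leader and $|S|=s+1$, so $h_i=0$, $t_i=1+sr_i$ and $q_i=(s-1)r_i$. Here $r_i=p_s-p_{s+1}$ equals $0.65,\ 0.20,\ 0.09,\ 0.06$ for $s=1,2,3,4$, and is $0$ for larger $s$. This gives the first two rows.

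Suppose $\delta_c\ge2$. If $h_i=0$, then $r_i\le p_s$ gives $t_i\le\frac12+sp_s$ and $q_i\le(s-1)p_s$, which are within the last two rows. If $h_i>0$, then $u$ is the $i$-leader and $s+2\le|S|\le4$. This leaves three possibilities.
\begin{itemize}
\item If $s=2$ and $|S|=4$, then $q_i=p_2=0.35$ and $t_i\le\frac12+2p_2-p_4<1.20$.
\item If $s=1$ and $|S|=3$, then $q_i=p_3=0.15$ and $t_i\le\frac12+1=1.50$.
\item If $s=1$ and $|S|=4$, then $\delta_c=3$, since the leader's component is a largest one. So $q_i=2p_4=0.12$ and $t_i=\frac13+1+p_4<1.50$.
\end{itemize}
This proves the claim.

If $c\in\{1,2\}$, then $q_c=r_c=0$ and $\cost(u)=t_{3-c}\le1.65$. Otherwise, by \eqref{eq:split}, the cost is at most a $t$-entry plus a $q$-entry from the same half of the table, taken from the columns of $s_1$ and $s_2$ in some order. Such a sum is at most $1.65$ if $s_1=s_2=1$, at most $1.85$ if $\{s_1,s_2\}=\{1,2\}$, and at most $1.83$ in every other case. Finally, if $u$ is unblocked then $s_1=s_2=1$, and if $\{s_1,s_2\}=\{1,2\}$ then $u$ has exactly one blocker.
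\end{proof}

\section{Proof of Theorem~\ref{thm:main} Using a Weighted Metric}\label{sec:metric}

\subsection{Definition of the Metric}

Following \cite{CV25}, we discount unblocked neighbors. Give each neighboring pair the weight
\[
1-\frac{F}{12k},
\]
where $F$ is the number of unblocked neighbors of the vertex at which the pair differs. Let $d$ be the shortest-path metric. Since $F\le\Delta<k$, all weights lie in $[\frac{11}{12},1]$. Hence $\frac{11}{12}d_H\le d\le d_H$, and the distance between neighboring colorings is the weight of that pair.

Return to the coupling of Section~\ref{sec:coupling}. For $u\in N(v)$, let $I_u$ be the indicator that $u$ is unblocked. Let $I_u'$ be the indicator of the event that
\[
\sigma_1'(v)=1,\qquad\sigma_2'(v)=2,\qquad\text{and no vertex of $N(u)\setminus\{v\}$ has color $1$ or $2$ in $\sigma_1'$.}
\]
Then
\begin{equation}\label{eq:discount}
d(\sigma_1,\sigma_2)=1-\frac1{12k}\sum_{u\in N(v)}I_u,
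\qquad
d(\sigma_1',\sigma_2')\le d_H(\sigma_1',\sigma_2')-\frac1{12k}\sum_{u\in N(v)}I_u'.
\end{equation}
If every $I_u'$ is $0$, the inequality is just $d\le d_H$. Otherwise, walk from $\sigma_1'$ to $\sigma_2'$ by first changing the color of $v$ from $1$ to $2$, and then correcting the other disagreements one at a time. The first step has weight exactly $1-\frac1{12k}\sum_uI_u'$, and each later step has weight at most $1$.

\subsection{Contribution of the Discount}

Let $\ell(u)=nk\,\E[I_u-I_u']$ be the net rate at which the discount for $u$ is lost. Clearly $\ell(u)\le0$ if $u$ has a blocker.

\begin{lem}\label{lem:loss}
If $u$ is unblocked, then $\ell(u)\le k+2\Delta$. If $u$ has exactly one blocker, then $\ell(u)\le-(k-\Delta-2)$.
\end{lem}

\begin{proof}
Let $u$ be unblocked. For $I_u'$ to be $0$, either $v$ is recolored in one of the two colorings, or some $w\in N(u)\setminus\{v\}$ receives a color $j\in\{1,2\}$ in $\sigma_1$. Only (M2) and (M3) recolor $v$. For each color $c$ these moves have total rate at most $\max(1,2p_2)=1$, so the first event has rate at most $k$. For fixed $w$ and $j$, the second event is the flip of one particular component of $\sigma_1$, and so has rate at most $1$. There are at most $2\Delta$ pairs $(w,j)$.

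Now let $w$ be the only blocker of $u$. At least $k-\Delta-2$ colors $c\notin\{1,2\}$ appear on no neighbor of $w$. For each of them, $\{w\}$ is a $\{\rho(w),c\}$-component of both $\sigma_1$ and $\sigma_2$. A move (M1) flips it at rate $1$, and after that move $I_u'=1$.
\end{proof}

\subsection{Contraction of the Metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:hamming} and \eqref{eq:discount},
\begin{equation}\label{eq:drift}
nk\,\E\bigl[d(\sigma_1',\sigma_2')-d(\sigma_1,\sigma_2)\bigr]\le-k+\sum_{u\in N(v)}\Bigl(\cost(u)+\frac{\ell(u)}{12k}\Bigr).
\end{equation}
We bound each summand using Lemmas~\ref{lem:cost} and~\ref{lem:loss}.
\begin{itemize}
\item If $u$ is unblocked, the summand is at most $1.65+\frac1{12}\bigl(1+\frac2{1.831}\bigr)<1.83$.
\item If $u$ has at least two blockers, the summand is at most $1.83$.
\item If $u$ has exactly one blocker, the summand is at most $1.85$. If in addition $k<2\Delta$, then $1.831\Delta\le k\le2\Delta-1$ forces $\Delta\ge6$. Hence $\Delta+2\le\frac43\Delta<\frac34k$, and the summand is at most $1.85-\frac1{48}<1.83$.
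\end{itemize}
So the sum in \eqref{eq:drift} is at most $1.83\Delta$ if $k<2\Delta$, and at most $1.85\Delta$ if $k\ge2\Delta$. In both cases it is at most $\frac{1830}{1831}k$. Since $d(\sigma_1,\sigma_2)\le1$, we obtain
\[
\E[d(\sigma_1',\sigma_2')]\le d(\sigma_1,\sigma_2)-\frac1{1831\,n}\le\Bigl(1-\frac1{1831\,n}\Bigr)d(\sigma_1,\sigma_2).
\]

By Theorem~\ref{thm:pc}, every pair of colorings has a coupling that contracts by the same factor. Run these couplings for $t$ steps, with $\sigma^{(0)}$ arbitrary and $\tau^{(0)}$ drawn from $\pi$. The distance between distinct colorings lies in $[\frac{11}{12},n]$, so the total variation distance between the law of $\sigma^{(t)}$ and $\pi$ is at most
\[
\mathbb P[\sigma^{(t)}\ne\tau^{(t)}]\le\tfrac{12}{11}\,\E[d(\sigma^{(t)},\tau^{(t)})]\le2n\,e^{-t/(1831n)}.
\]
This is at most $\epsilon$ once $t\ge1831\,n\ln(2n/\epsilon)$.
\end{proof}

\section{List Colorings}\label{sec:list}

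Suppose each vertex $w$ has a list $L(w)$ of $k$ colors. The list version of the flip dynamics, introduced in \cite{CDMPP19}, has state space $\prod_wL(w)$. It draws $c$ from $L(w)$, and flips a component only if it is \emph{flippable}, meaning that both of its colors lie in the list of each of its vertices. A flippable component $S$ has rate $p_{|S|}$, and any other component has rate $0$. As before, the uniform distribution on proper list colorings is stationary.

\begin{thm}
The bound of Theorem~\ref{thm:main} also holds for list colorings with lists of size $k\ge1.831\Delta$.
\end{thm}

\begin{proof}
We now have $1,2\in L(v)$. Declare each unflippable component of $\rho$ to have size $5$. For $c\in L(v)$, declare the size of $S_i(c)$ to be one more than the total size of the components merged into it. As $S_i(c)$ is flippable exactly when all of these are, the rate of a component of declared size $s$ is $p_s$.

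Define the coupling and the costs using the declared sizes. For $c\notin L(v)$ the component $S_i(c)$ is unflippable. For these colors we drop (M2) and (M3), take $h_i=0$, take $r_i=p_{s_i}$ for all $i$-owners, and remove the term $1/\delta_c$ from the cost. Moves of positive rate involve only components whose declared size is their true size, so Lemma~\ref{lem:hamming} holds with the same proof, the colors in (M2) now ranging over $L(v)$.

In Lemma~\ref{lem:cost}, a neighbor whose color is not in $L(v)$ costs at most $\max_s sp_s+\max_s(s-1)p_s=1.35$. For the other neighbors the table is unchanged. The only new case is an unblocked neighbor with $s_i=5$ for some $i$. Then $q_i=r_i=0$, so its cost equals $t_{\ib}\le1.65$.

Section~\ref{sec:metric} applies once the colors for $v$ and $w$ in Lemma~\ref{lem:loss} are counted in $L(v)$ and $L(w)$, because a one-vertex component whose two colors lie in that vertex's list is flippable.
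\end{proof}

\end{document}
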